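\documentclass[a4paper,10pt]{article}
\usepackage[T2A,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zh}{\text{\fontencoding{T2A}\selectfont\CYRZH}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Open question}

\begin{document}

\title{Gromov's tori are not optimal on average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotically optimal bound on the mean square of normal curvatures of an $n$-torus immersed in a unit ball.
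It equals $2$, not $3$; this answers a question of Petrunin in the negative.
\end{abstract}

\section{Introduction}

We write $\BB^q$ for the closed unit ball in $\RR^q$ and $\TT^n$ for the $n$-torus with its standard smooth structure.
Immersions are smooth, and immersed manifolds carry the induced metric.
The second fundamental form is denoted by $\II$, and $\zh(x)$ is the mean of the squared normal curvature $|\II(u,u)|^2$ over unit tangent vectors $u$ at $x$.

Michael Gromov found tori $\TT^n\subset\BB^q$ with all normal curvatures equal to $\sqrt{3n/(n+2)}$ \cite{gromov1,gromov2}.
Anton Petrunin proved that no immersed torus has smaller maximal normal curvature \cite{petrunin}.
He asked whether the same holds on average; that is, whether
\begin{equation}\label{eq:question}
\max\zh\ge \tfrac{3n}{n+2}
\end{equation}
for every immersion $\TT^n\looparrowright\BB^q$ \cite[1.3]{petrunin}.
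He confirmed it in several cases, including $n\le4$, flat tori, tori in $\partial\BB^q$, and tori with normal curvatures at most~$2$.
Matteo Raffaelli proved \eqref{eq:question} for $n\le18$ and showed that his method stops there \cite{raffaelli}.
(See \cite{yakovlev} for the equality case of Petrunin's theorem, and \cite{chodosh-li,chow-wan} for other manifolds.)

It turns out that \eqref{eq:question} fails in large dimensions, and the right constant is $2$.

\begin{theorem}\label{thm:main}
If $n\ge4$, then any immersion $\TT^n\looparrowright\BB^q$ has a point with $\zh\ge2$.
On the other hand, for any $\eps>0$ and all sufficiently large $n$, there is an embedding $\TT^n\hookrightarrow\BB^q$, for some $q$, with $\zh<2+\eps$ at every point.
\end{theorem}

For a more detailed statement, let $c_n$ be the infimum of $\max\zh$ over all $q$ and all immersions $\TT^n\looparrowright\BB^q$.
Gromov's tori give $c_n\le 3n/(n+2)$.

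\begin{theorem}\label{thm:strong}
\leavevmode
\begin{itemize}
\item[(a)] If $n\ge4$, then $c_n\ge2$. If $n\ge6$, then $c_n\ge 2+\frac{6}{n^2-4}$.
\item[(b)] If the inequality $c_n<\frac{3n}{n+2}$ holds for one value of $n$, then it holds for all larger values.
\item[(c)] If $n>10^4$, then $c_n<\frac{3n}{n+2}$.
\item[(d)] $c_n\to2$ as $n\to\infty$.
\end{itemize}
\end{theorem}

Parts (a) and (d) imply \ref{thm:main}, since an immersion can be $C^2$-approximated by embeddings into a unit ball of larger dimension.

Part (a) follows from Petrunin's conformal argument, with a general radial factor as in \cite{raffaelli}.
Part (c) comes from an explicit example, which is independent of the later sections.
The main work is in (d).
We attach a large tree of bubbles to Clifford's torus, pass to a high Cartesian power, and move the result slightly in the radial direction.
The last step almost cancels the mean curvature wherever this is needed.

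By (b), (c), and \cite{raffaelli}, there is a critical dimension $n_*$ such that \eqref{eq:question} holds for all immersions if and only if $n<n_*$; moreover,
\[19\le n_*\le 10001.\]
We do not determine $n_*$, and the upper bound has not been optimized.

\begin{question}
What is the value of $n_*$?
\end{question}

\begin{question}
Given $\eps>0$, does every closed manifold of sufficiently large dimension admit an immersion into a unit ball with $\zh<2+\eps$?
\end{question}

\section{Gauss formula}

Let $H=\tr\II$ be the mean curvature vector and $\Sc$ the scalar curvature of an immersed $n$-manifold.
Norms of forms are Hilbert--Schmidt norms unless stated otherwise.
Set
\[Q=|H|^2+2|\II|^2.\]
The Gauss formula $\Sc=|H|^2-|\II|^2$ and its version in \cite[2.1]{petrunin} give
\begin{equation}\label{eq:gauss}
Q=n(n+2)\zh,\qquad \Sc=\tfrac32|H|^2-\tfrac12Q.
\end{equation}

\begin{proof}[Proof of \ref{thm:strong}(a)]
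Set $\kappa=\frac{n-2}{n-1}$, and let $f$ be a smooth function on $\TT^n$.
If we multiply the metric by $e^{-2f/(n-1)}$, then the new scalar curvature has the sign of
$\Sc+2\Delta f-\kappa|\nabla f|^2$.
No metric on $\TT^n$ has positive scalar curvature \cite[Corollary A]{gromov-lawson}, so this expression is nonpositive somewhere.

Let $x^\top$ and $x^\perp$ be the tangent and normal parts of the position vector.
Set $t=|x|^2$, $P=\frac{3+t}4$, and $f=\frac n\kappa P^2$. Then
\[\nabla f=\tfrac n\kappa Px^\top,\qquad
\Delta f=\tfrac n\kappa\bigl[P\,(n+\langle H,x^\perp\rangle)+\tfrac12|x^\top|^2\bigr].\]
Apply \eqref{eq:gauss} and complete the square in $H$. At some point, we get
\begin{align*}
\tfrac12Q&\ge\tfrac{n^2}\kappa\bigl[2P-\tfrac2{3\kappa}P^2|x^\perp|^2-P^2|x^\top|^2+\tfrac1n|x^\top|^2\bigr]\\
&\ge\tfrac{n^2}\kappa\bigl[2P-(1-\delta)P^2t\bigr],
\end{align*}
where $\delta=\min\{\frac1n,\frac{n-4}{3(n-2)}\}$.
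The last bracket is concave in $t\in[0,1]$; its values at the ends are $\frac32$ and $1+\delta$.
Hence
\[\zh\ge\tfrac{2n(n-1)}{n^2-4}(1+\delta)\]
at this point.
The right-hand side is $2$ for $n=4$, it is $\frac{400}{189}$ for $n=5$, and it is $2+\frac6{n^2-4}$ for $n\ge6$.
\end{proof}

\section{First examples}

Set $Q_n=n(n+2)c_n$; so the inequality in (b) and (c) reads $Q_n<3n^2$.

\begin{proof}[Proof of \ref{thm:strong}(b)]
Scale an immersed torus by $r\in(0,1)$ and multiply it by a circle of radius $\sqrt{1-r^2}$.
The product lies in a unit ball, and $Q$ is replaced by $Q/r^2+3/(1-r^2)$.
The best choice of $r$ gives
\begin{equation}\label{eq:product}
\sqrt{Q_{n+1}}\le\sqrt{Q_n}+\sqrt3,
\end{equation}
and the statement follows.
\end{proof}

\begin{proof}[Proof of \ref{thm:strong}(c)]
By (b), we may assume that $n=m+1$, where $m=10^4$.
To a point $(z,w)$ of the unit disc with $w>|z|$, assign the product of $m$ circles with radii $r_1,\dots,r_m$;
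half of the radii are $(w+z)/\sqrt m$, and the rest are $(w-z)/\sqrt m$.
The map $(z,w)\mapsto(r_1,\dots,r_m)$ is linear and isometric.
If $(z,w)$ runs along a closed regular curve, then these products sweep out an immersed torus $\TT^n\looparrowright\BB^{2m}$.

Suppose the curve has velocity $(\cos\theta,-\sin\theta)$ and curvature $\theta'=mk$.
Set
\[\sigma=w^2-z^2,\qquad
\alpha=\frac{w\cos\theta-z\sin\theta}\sigma,\qquad
\beta=\frac{w\sin\theta+z\cos\theta}\sigma,\]
and $E=\alpha^2+\beta^2=1/\sigma+2z^2/\sigma^2$.
The form $\II$ is diagonal in the frame tangent to the curve and the circles;
its entries are the normal parts of their curvature vectors.
Therefore
\[|H|^2=m^2(k+\alpha)^2,\qquad |\II|^2=m^2k^2+\sum_i\frac{1-(r_i')^2}{r_i^2}.\]
Since $\sum r_i^{-2}=m^2E$ and $\sum (r_i')^2=1$, we get
\begin{equation}\label{eq:curve}
\frac Q{m^2}\le 3k^2+2\alpha k+3E-\beta^2-\frac2{m(w+|z|)^2}.
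\end{equation}

It is sufficient to find a curve with $Q/m^2\le3+6/m$, since then $Q\le 3n^2-3$.
A piecewise smooth $C^1$-curve will do.
Indeed, $Q$ is a continuous function of position, velocity, and acceleration, and it is convex in the acceleration;
so a fine mollification has $Q<3n^2$ and stays in the disc.

Our curve is symmetric in the $w$-axis.
Its right half starts at $(0,1)$ with $\theta=0$ and consists of two parts.

\smallskip\noindent\textit{Upper part.}
For $0\le\theta\le\frac\pi2$, set $s=\sin\theta$ and $mk=3.8+400s^2$.
Integrating, we get
\[0\le z\le\frac s{3.8},\qquad 0\le 1-w\le\frac{1-\cos\theta}{3.8},\]
and also
\[z\le\int_0^1\frac{\dd t}{3.8+400t^2}<0.038,\qquad
1-w\le\int_0^1\frac{\dd t}{403.8-400t^2}<0.008.\]
It follows that $\sigma>0.982$ and
\[3E-3\le6.2(1-w)+9.3z^2<0.064,\qquad \alpha<1.011,\qquad \beta\ge s+z\cos\theta.\]

If $s\ge0.28$, then $3k^2+2\alpha k\le0.001+0.09s^2$, and \eqref{eq:curve} gives
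\[Q/m^2\le3.065-0.91s^2<3.\]
If $s\le0.28$, then $\cos\theta\ge0.96$, and $1-\cos\theta\le s^2/1.96$. Hence
\[3E-3-\beta^2\le0.833s^2+9.3z^2-(s+0.96z)^2\le-0.09s^2;\]
by convexity in $z$, the last inequality has to be checked only at $z=0$ and $z=s/3.8$.
Further, $k<0.004$, so $3k^2+2\alpha k\le2.04k\le7.8/m+0.09s^2$.
The last fraction in \eqref{eq:curve} exceeds $1.8/m$, and we get $Q/m^2\le3+6/m$.

\smallskip\noindent\textit{Lower part.}
For $\frac\pi2\le\theta\le\pi$, take two circular arcs with $k=\frac13$, joined by a line segment with $\theta=\frac{3\pi}4$.
Choose the length of the segment so that the curve ends on the $w$-axis.
Along this part, $z$ and $w$ drop by the same total amount; so $0\le z\le0.038$ and $w\ge0.954$.
Therefore $E<1.11$ and $-1.06\le\alpha\le0$.
By \eqref{eq:curve},
\[Q/m^2\le(3k^2+2\alpha k+\alpha^2)+2.22.\]
The expression in parentheses is less than $0.76$ on the arcs, and it equals $\frac12(w-z)^{-2}<0.6$ on the segment.
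Hence $Q/m^2<3$.

Finally, $z\cos\theta-w\sin\theta\le0$ on both parts.
Thus $z^2+w^2$ does not increase, and the curve stays in the disc.
\end{proof}

\section{Cartesian powers}

If a manifold is immersed in a sphere centered at the origin, then $B$ will denote its second fundamental form in that sphere.
The following lemma is an instance of the tensor power trick.
Its point is that the Hessian of $u$ enters only through its trace.

\begin{lemma}\label{lem:power}
Let $\TT^d$ be immersed in $\partial\BB^q$.
Suppose that a smooth function $u\colon\TT^d\to[-\delta,0]$ satisfies
\[2|B|^2+|\tr B|^2+\frac{(d-\Delta u)^2}{1+|\nabla u|^2}\le c\,d^2\]
at every point. Then $\limsup_{n\to\infty} c_n\le e^{2\delta}c$.
\end{lemma}

\begin{proof}
Denote the immersion by $x$. Set $n=kd$, and consider the following maps on $\TT^n=(\TT^d)^k$:
\[X=\tfrac1{\sqrt k}\bigl(x(p_1),\dots,x(p_k)\bigr),\qquad U=\tfrac1k\bigl(u(p_1)+\dots+u(p_k)\bigr).\]
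Let $g$ and $B_k$ be the metric and the spherical second fundamental form of $X$;
set $W=\sqrt{1+|\nabla U|^2}$.
With respect to $g$, we have
\begin{align*}
|B_k|^2&=k\sum|B|^2,& |\tr B_k|^2&=k\sum|\tr B|^2,\\
n-\Delta U&=\sum(d-\Delta u),& W^2&=\tfrac1k\sum(1+|\nabla u|^2);
\end{align*}
the sums are taken over $p_1,\dots,p_k$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
2|B_k|^2+|\tr B_k|^2+(n-\Delta U)^2/W^2\le c\,n^2.
\end{equation}
Note also that $|\nabla^2U|$ and the operator norm of $B_k$ are $O(\sqrt k)$, uniformly on~$\TT^n$.

The map $e^UX$ is an immersion into the unit ball.
It induces the metric $e^{2U}\hat g$, where $\hat g=g+\dd U^2$.
Its normal space is the orthogonal sum of the spherical normal space of $X$ and the line of the unit vector $\nu=(X-\dd X(\nabla U))/W$.
Differentiating twice, we get
\[\II=e^U\bigl[B_k+\tfrac1W(\nabla^2U-\hat g)\,\nu\bigr].\]
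Passing from $g$ to $\hat g$ does not increase the norm of a form, and it changes the trace by at most the operator norm.
Hence
\begin{align*}
e^U|\II|&\le|B_k|+O(\sqrt k),\\
e^U|H|&\le\sqrt{|\tr B_k|^2+(n-\Delta U)^2/W^2}+O(\sqrt k).
\end{align*}
By \eqref{eq:cs}, $Q_n\le e^{2\delta}c\,n^2+O(n^{3/2})$ if $n$ is divisible by $d$.
Inequality \eqref{eq:product} extends this estimate to all $n$.
\end{proof}

Clifford's torus has $\tr B=0$ and $|B|^2=d^2-d$.
To get $c$ close to $2$, we would need a function with small oscillation that has either large gradient or $\Delta u\approx d$ at each point.
This fails at a maximum of $u$.
So we will modify the torus to make room for the maxima in regions where $B=0$.

A \emph{support function} of $v$ at $p$ is a smooth function $\phi$ defined near $p$ such that $\phi\le v$ and $\phi(p)=v(p)$.

\begin{proposition}\label{prop:tree}
For any $\eps\in(0,\frac14]$, there are an immersion $\TT^d\looparrowright\partial\BB^q$, for some $d$ and $q$, and a continuous function $v\colon\TT^d\to[0,\eps]$ such that the following holds at every point:
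\begin{itemize}
\item[(i)] $2|B|^2+|\tr B|^2\le(2+\eps)d^2$;
\item[(ii)] $v$ has a support function $\phi$ such that, at this point, $\Delta\phi\ge-\eps d$, and either $|\nabla\phi|\ge1/\eps$ or $B=0$.
\end{itemize}
\end{proposition}

The proposition is proved in the next section.

\begin{proof}[Proof of \ref{thm:strong}(d)]
Apply \ref{prop:tree}, and define a smooth function $f\ge\sqrt\eps$ by
\[2|B|^2+|\tr B|^2+d^2f^2=(2+2\eps)d^2.\]
For $t\in[0,1]$, consider the equation
\begin{equation}\label{eq:pde}
\Delta u=d\cdot\Bigl(1+\frac{u}{10\eps}\,f\,\sqrt{1+t|\nabla u|^2}\Bigr).
\end{equation}
It has a smooth solution for every $t$ by the continuity method.
Indeed, its linearization has the form $\Delta+\langle Z,\nabla\,\cdot\,\rangle-a$ with $a>0$, so it is invertible;
for $t=0$ the equation itself is linear.
Evaluating at the extrema of a solution, we get $-10\sqrt\eps\le u\le0$.
Hence $|\Delta u|\le\mathrm{const}\cdot(1+|\nabla u|)$.
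The $W^{2,p}$-estimate, interpolation, and the Schauder estimates \cite{gt} now bound $u$ in $C^{2,\alpha}$, uniformly in~$t$.

Let $u$ be a solution for $t=1$. We claim that $u\ge v-10\eps$.
Otherwise, at a minimum point of $u-v$, we have $u<-9\eps$.
Let $\phi$ be the support function at this point provided by (ii).
Then $u-\phi$ has a local minimum there; so $\nabla u=\nabla\phi$ and $\Delta u\ge-\eps d$.
Each alternative in (ii) gives $f\sqrt{1+|\nabla u|^2}\ge\sqrt2$.
By \eqref{eq:pde},
\[\Delta u\le(1-0.9\sqrt2)\,d<-\tfrac14d,\]
a contradiction.

Thus $-10\eps\le u\le0$, and \eqref{eq:pde} implies $(d-\Delta u)^2\le d^2f^2(1+|\nabla u|^2)$.
By \ref{lem:power}, $\limsup c_n\le e^{20\eps}(2+2\eps)$.
It remains to let $\eps\to0$ and apply (a).
\end{proof}

\section{Main construction}

Here we prove \ref{prop:tree}.
The torus will be assembled from \emph{sheets}, each of which is a product of a sphere and several circles.
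The sheets are joined by small necks into a tree.
Its root is Clifford's torus, and its leaves are great spheres;
crossing a neck trades $m$ circles for $m$ extra dimensions of the sphere.
The function $v$ grows toward the leaves.
If the necks have scale $\ell$, then their curvatures are of order $1/\ell$, independently of $m$, and the next neck is always within distance of order $\ell\sqrt m$.
Since $\sqrt m$ is much less than $m$, the total growth of $v$ will be small.

Fix an integer $b\ge10$, and set $m=b^2$.
The letter $C$ denotes absolute constants; in particular, they do not depend on $m$.

\subsection*{Model neck}

The next lemma uses diagonally shifted families of cubes, a standard device in dimension theory; compare \cite{ostrand}.

\begin{lemma}\label{lem:lattice}
Let $K=\{0\}\times K'\subset\RR^2\times\RR^{m-2}$, where $K'$ is the closed $m$-neighborhood of the cube $[-5m^2+4m,\,5m^2-4m]^{m-2}$.
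There is a lattice $\Gamma\supset10m^2\ZZ^m$ such that the sets $K+\gamma$, $\gamma\in\Gamma$, lie at distance at least $10$ from each other, and each point of $\RR^m$ lies within $15b$ of one of them.
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of the points
\[\bigl(10i,\ 10j,\ 10m(i+bj)\cdot(1,\dots,1)+10m^2k\bigr),\qquad i,j\in\ZZ,\quad k\in\ZZ^{m-2}.\]
Only the last property needs a proof.
Fix $y\in\RR^m$.
Call a residue $r$ modulo $m$ \emph{bad} if one of $y_3,\dots,y_m$ lies at distance less than $4m$ from $10mr+5m^2+10m^2\ZZ$.
Each coordinate makes at most one residue bad, so some residue $r$ is not bad.
Any $b\times b$ block of pairs $(i,j)$ contains a pair with $i+bj\equiv r\pmod m$.
Choose such a pair with $|y_1-10i|\le10b$ and $|y_2-10j|\le10b$.
For a suitable $k$, the point $(y_3,\dots,y_m)$ lies in the corresponding translate of the cube.
\end{proof}

Let $\rho_0(s,y)$ be the distance to the convex set $[3b,\infty)\times K$ in $\RR\times\RR^m$.
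This function is convex, and it is locally $C^{1,1}$ where positive.
We have
\[\rho_0^2=\max\{3b-s,0\}^2+y_1^2+y_2^2+\delta^2,\]
where $\delta$ is the distance from $(y_3,\dots,y_m)$ to $K'$.
Outside $K'$, the function $\delta+m$ is the distance to a cube; so $\Delta\delta\le\frac{m-3}{m+\delta}\le1$.
It follows that $\Delta\rho_0\le1+3/\rho_0$ almost everywhere on $\{\rho_0>0\}$.

Let $\rho$ be the convolution of $\rho_0$ with a radial mollifier supported in the ball of radius $\frac1{100}$.
Then $\rho$ is smooth and convex, and $\rho_0\le\rho\le\rho_0+\frac1{100}$.
It is even in $y_1$, nonincreasing in $s$, and independent of $s$ for $s\ge3b+1$.
Moreover,
\begin{equation}\label{eq:rho}
\tfrac12\le|\nabla\rho|\le1\quad\text{and}\quad0\le\Delta\rho\le5\qquad\text{if}\quad\rho\ge1.
\end{equation}
The lower bound on the gradient holds since the unit field $\nabla\rho_0$ is $5$-Lipschitz in the $\frac1{100}$-ball around such a point.

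Fix three smooth functions $h$, $\chi$, $\zeta$ of a real variable $\tau$, independent of all parameters, such that
\begin{itemize}
\item $h$ is even, $h(0)=1$, $h'(\tau)>0$ for $\tau>0$, and $h(\tau)=|\tau|$ for $|\tau|\ge2$;
\item $0\le\chi\le1$, $\chi(\tau)=0$ for $\tau\le-2$, and $\chi(\tau)=1$ for $\tau\ge2$;
\item $\zeta(\tau)=0$ for $|\tau|\ge2$, and $\zeta'(0)\ne0$.
\end{itemize}
The \emph{model neck} is the restriction of the map
\[\Phi(s,y,\tau)=\bigl(s,\ y_1,\ (1-\chi(\tau))y_2,\ \chi(\tau)y_2,\ y_3,\dots,y_m,\ \zeta(\tau)\bigr)\]
to the hypersurface $D=\{\rho(s,y)=h(\tau)\}\subset\RR^{m+2}$.
Note that on each of the two parts $\pm\tau\ge2$, the map $\Phi$ induces the Euclidean metric $\dd s^2+\dd y^2$.

\begin{lemma}\label{lem:model}
The model neck is an immersion. In the metric induced by $\Phi$,
\[|\II|,\ |H|,\ |\Delta\tau|\le C\qquad\text{and}\qquad 1/C\le|\nabla\tau|\le C.\]
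\end{lemma}

\begin{proof}
Let $g_0$ be the metric of $D\subset\RR^{m+2}$ and $g_1$ the metric induced by $\Phi$.
If $|\tau|\le2$, then $|y_2|\le\rho\le2$ on $D$; so the operator norm of $\dd\Phi$ is at most $C$ along $D$.
Further,
\[g_1\ge\tfrac12(\dd s^2+\dd y^2)+(\zeta')^2\dd\tau^2,\qquad (h')^2\dd\tau^2\le\dd s^2+\dd y^2\]
on $D$, and $(h')^2+(\zeta')^2\ge1/C$.
Hence $g_0/C\le g_1\le Cg_0$.
The tangent vector $(h'\nabla\rho/|\nabla\rho|^2,\,1)$ has length at most $C$; so the bounds on $|\nabla\tau|$ follow.

Call a vector-valued quadratic form \emph{tame} if it can be written as $\sum a_i\omega_i^2$, where $\omega_i$ are covectors of length at most $1$ and $\sum|a_i|\le C$.
Up to a change of $C$, it does not matter whether we use $g_0$ or $g_1$ here.
The norm and the trace of a tame form are at most $C$.

Since $\rho$ is convex, \eqref{eq:rho} implies that the second fundamental form of $D\subset\RR^{m+2}$ is tame.
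The Euclidean Hessian of $\Phi$ is tame along $D$, since it is bounded and involves only $\dd y_2$ and $\dd\tau$.
Therefore the $g_0$-Hessians of $\Phi|_D$ and $\tau|_D$ are tame.
The normal part of the former is $\II$, and its tangent part is the difference between the Levi-Civita connections of $g_1$ and $g_0$.
Hence $\II$ and the $g_1$-Hessian of $\tau$ are tame.
\end{proof}

\subsection*{Tree of sheets}

Choose an integer $J\ge1$, and set $d=1+Jm$. We work in
\[\RR^2\oplus\underbrace{\RR^{2m}\oplus\dots\oplus\RR^{2m}}_{J\ \text{times}}\oplus\,\RR e_*,\qquad |e_*|=1.\]
Let $T\subset\RR^{2m}$ be the product of $m$ unit circles, and let $\iota\colon\RR^m\to T$ be the standard locally isometric covering.
Choose $\ell>0$ such that $2\pi/(10m^2\ell)$ is an integer; so $2\pi\ZZ^m\subset\ell\Gamma$.
We will assume that $\ell$ is small.
It is important that \emph{the required smallness depends only on $m$, and not on $J$}.

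Let $0\le j\le J$ and $a=1+jm$.
A \emph{sheet of level $j$} is a product $S\times T^{J-j}$, where $S$ is the sphere of radius $\sqrt a$ about the origin in an $(a+1)$-dimensional subspace $V$ of the sum of the first $j+1$ summands.
Each sheet comes with a marked unit vector $e\in V$.
A sheet is a $d$-dimensional submanifold of the sphere of radius $\sqrt d$, and
\begin{equation}\label{eq:sheet}
\tr B=0,\qquad|B|^2=d-a.
\end{equation}
In particular, $B=0$ on sheets of level $J$.

Start with one sheet of level $0$; it is a product of $d$ circles.
Each sheet of level $j<J$ gets one \emph{child} for every choice of a sign $\pm$ and a point $p=\iota(\ell\gamma)$ in the finite set $\iota(\ell\Gamma)$;
here $p$ lies in the first factor of $T^{J-j}$.
To describe the child, set $e_i=\partial_i\iota(\ell\gamma)$.
These vectors are orthonormal and orthogonal to $p$, and $|p|^2=m$.
The child is the sheet $S'\times T^{J-j-1}$ of level $j+1$ defined by the subspace
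\[V'=V\oplus\operatorname{span}(p,e_1,e_3,e_4,\dots,e_m);\]
its marked vector is $e_1$.
Different sheets are treated as disjoint manifolds.

Let us join the child to its parent. For $\xi\in S$, set
\[s=\pm\langle\xi,e\rangle/\ell,\qquad\nu(\xi)=\frac{m\xi-ap}{\sqrt{am(a+m)}}.\]
The vectors $e_1,\nu(\xi),e_3,\dots,e_m$ form an orthonormal normal frame of $S\times\{p\}$ in $S'$.
Denote by $\Pi$ the radial projection to the sphere of radius $\sqrt{a+m}$, and set
\begin{align*}
F_0(\xi,y)&=\xi+\iota(\ell\gamma+\ell y),\\
F_1(\xi,y)&=\Pi\Bigl(\xi+p+\ell y_2\,\nu(\xi)+\ell\sum_{i\ne2}y_ie_i\Bigr).
\end{align*}
These maps embed $S\times\{|y|<1/\ell\}$ into $S\times T$ and $S'$, respectively.
For small $\ell$, this domain contains the sets
$\Omega_r=\{(\xi,y):\rho(s,y)\le r\}$ with $r\le20b$.

Remove the interiors of $F_0(\Omega_2)$ from $S\times T$ and of $F_1(\Omega_2)$ from $S'$.
Glue in the \emph{neck}
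$\{(\xi,y,\tau):\rho(s,y)=h(\tau),\ |\tau|\le2\}$,
and map it by
\[F=\Pi\bigl((1-\chi(\tau))F_0+\chi(\tau)F_1+\ell\zeta(\tau)e_*\bigr).\]
The same formula gives $F_0$ for $\tau\le-2$ and $F_1$ for $\tau\ge2$; so the gluing is smooth.
Finally, multiply everything by the remaining factor $T^{J-j-1}$.

We need two functions on each sheet; they measure the distances to the parent and to the nearest child in units of $\ell$.
On a child, set $\lambda=\rho\circ F_1^{-1}$; it is defined on $F_1(\Omega_{20b})$ times the remaining circles.
On a sheet of level $j<J$, set
\[\mu=\min_{\pm,\ \gamma\in\Gamma}\rho\bigl(\pm\langle\xi,e\rangle/\ell,\ y-\gamma\bigr)\]
at the points that project to $\xi+\iota(\ell y)\in S\times T$.
The minimum is attained for a sign with $\pm\langle\xi,e\rangle\ge0$, and $\mu\le16b$ by \ref{lem:lattice}.
On sheets of level $J$, set $\mu=0$.

\begin{claim}\label{clm:torus}
All these gluings take place in disjoint regions, and the resulting manifold is diffeomorphic to $\TT^d$.
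\end{claim}

\begin{proof}
The sets $F_0(\Omega_4)$ for different children of one sheet are disjoint.
For equal signs, this follows from \ref{lem:lattice}; for opposite signs, they lie over opposite open hemispheres.
Further, $|\langle F_1,e_1\rangle|/\ell\le|y_1|\le\rho$.
Since $e_1$ is the marked vector of the child, on a sheet of level $0<j<J$ we have $\mu\ge b$ wherever $\lambda\le2b$.
So the neck to the parent is away from the necks to the children.

The set $\Omega_2$ lies over the hemisphere $s>0$.
Parametrize this hemisphere by the projection $\xi'$ of $\xi$ to $V\cap e^\perp$.
Then $s=\sqrt{a-|\xi'|^2}/\ell$ is concave, and so $\rho(s,y)$ is convex in $(\xi',y)$; its minimum is less than $1$.
Thus $\Omega_2$ is a smooth closed ball, and the gradient flow of $\rho$ identifies the neck with $\partial\Omega_2\times[-2,2]$.
By the disc theorem \cite{palais}, a smooth embedding of a closed ball in a sphere of the same dimension is standard up to a diffeomorphism of the sphere.
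So, up to the factor $T^{J-j-1}$, our gluing is a connected sum of $S\times T$ with the standard sphere.
It can be undone by a diffeomorphism that is the identity on the parent outside $F_0(\Omega_3)$.
Undoing the gluings, starting from the last level, we arrive at the root~$\TT^d$.
\end{proof}

\subsection*{Estimates}

\begin{claim}\label{clm:curvature}
For small $\ell$, the constructed map is an immersion into the sphere of radius $\sqrt d$, and
$2|B|^2+|\tr B|^2\le2d+C/\ell^2$ at every point.
\end{claim}

\begin{proof}
By \eqref{eq:sheet}, only the necks have to be checked.
For later use, we consider $F$ on the larger set where $\rho(s,y)=h(\tau)$, $s\ge0$, and $|\tau|\le20b$.
In the region $s>3b+1$, the construction is locally invariant under all rotations of $V$.
So we may assume that $s\le3b+2$.
Then $(s,y,\tau)$ ranges over a compact subset of $D$ that depends only on $m$.

Write $\xi=\pm\ell se+\sqrt{a-\ell^2s^2}\,\omega$, where $\omega$ is a unit vector in $V\cap e^\perp$.
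Then
\[F=R\,\omega+G,\]
where the number $R$ and the vector $G\perp V\cap e^\perp$ depend on $(s,y,\tau)$, but not on~$\omega$.
Fixing $\omega$, we get a map that will be called the \emph{profile}.

The first three derivatives of $\iota$ and $\nu$, of $t\mapsto\sqrt{a-t^2}$ near $0$, and of $\Pi$ near its target sphere are bounded independently of $a\ge1$.
Therefore, as $\ell\to0$, the rescaled profile $(F-\sqrt a\,\omega-p)/\ell$ converges in $C^2$, uniformly in $a$, to the model neck written in the orthonormal frame
\[\pm e,\ e_1,\ e_2,\ \nu(\sqrt a\,\omega),\ e_3,\dots,e_m,\ e_*.\]
By \ref{lem:model}, for small $\ell$ the profile is an immersion with $|\II|,|H|\le C/\ell$.
Also, $G=p+o(1)$ and $R^2=a+m-|G|^2=a+o(1)$, uniformly in $a$.

The map $F$ is obtained by rotating the profile, so it is an immersion as well.
Rotation adds to $\II$ a diagonal block with $a-1$ entries equal to $-\omega^\perp/R$, where $\perp$ denotes the normal part.
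This adds at most $(a-1)/R^2\le1$ to $|\II|^2$.
Since $|F|$ is constant, we have $F=R\,\omega^\perp+G^\perp$. Therefore
\[H+F=H_{\mathrm{profile}}+G^\perp+\frac{R^2-a+1}R\,\omega^\perp,\]
and $|H+F|\le C/\ell+\sqrt m+2$.

In the sphere of radius $\sqrt d$, we have $|B|\le|\II|$ and $\tr B=H+x$, where $x$ is the position vector.
The remaining unit circles add less than $d$ to $|\II|^2$, and they add nothing to $H+x$.
Taking $\ell<1/(\sqrt m+2)$, we get the claim.
\end{proof}

The same description applies to functions.
If $\phi$ does not depend on $\omega$, then
\[\Delta\phi=\Delta_{\mathrm{profile}}\,\phi+\tfrac{a-1}R\langle\nabla R,\nabla\phi\rangle.\]
Since $R^2+|G|^2$ is constant, $R|\nabla R|\le|G|$.
So the absolute value of the last term is at most $(\sqrt m+1)|\nabla\phi|$.
We get the following.

\begin{claim}\label{clm:limit}
Suppose $\phi$ is a function of $(s,y,\tau)$ that converges in $C^2$ as $\ell\to0$, uniformly in $a$.
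Then, on the compact set above, $\ell|\nabla\phi|$ and $\ell^2\Delta\phi$ converge, uniformly in $a$, to the norm of the gradient and the Laplacian of the limit function on the model neck.
The same holds if $\phi$ also depends on a point $\iota(\ell\gamma'+\ell y')$ of the next factor $T$, with $y'$ bounded in terms of $m$; in this case the model has to be multiplied by $\RR^m$.
\end{claim}

Now we define the function. Set $L=20b$.
Fix a smooth nondecreasing function $\vartheta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.
On each sheet, set $\theta=\vartheta(\lambda/b)$ where $\lambda$ is defined, and $\theta=1$ elsewhere; in particular, $\theta\equiv1$ on the root.
Let
\[v_0=
\begin{cases}
(1-\theta)(jL+\lambda)+\theta\,((j+1)L-\mu)&\text{on a sheet of level $j$,}\\
(j+1)L+\tau&\text{on a neck from level $j$ to $j+1$.}
\end{cases}\]
Next to a neck, we have $\theta=1$ and $\mu=-\tau$ on the parent, and we have $\theta=0$ and $\lambda=\tau$ on the child.
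So the second formula holds in a neighborhood of the closed neck.
Thus $v_0$ is continuous, and $0\le v_0\le(J+1)L$.

\begin{claim}\label{clm:support}
For small $\ell$, at every point $v_0$ has a support function $\phi$ such that $\Delta\phi\ge-C/\ell^2$, and either $|\nabla\phi|\ge1/(C\ell)$ or $B=0$.
\end{claim}

\begin{proof}
On a neck, take $\phi=v_0$ and apply \ref{lem:model} and \ref{clm:limit}.

Consider a point on a sheet of level $j<J$.
Among the functions in the definition of $\mu$, choose one, say $\tilde\rho$, that attains the minimum at this point and has $\pm\langle\xi,e\rangle\ge0$.
Note that $2\le\tilde\rho\le16b$ at the point.
Replacing $\mu$ by $\tilde\rho$ in the definition of $v_0$, we get a support function $\phi$.
It has the local rotational symmetries used in the proof of \ref{clm:curvature}.
So, by \ref{clm:limit}, it is sufficient to show that $|\Delta\phi|\le C$ and $|\nabla\phi|\ge1/C$ in the limit; here the limit metric is Euclidean.

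If $\theta\equiv1$ near the point, then $\phi=\mathrm{const}-\tilde\rho$, and \eqref{eq:rho} applies.
Otherwise, $\lambda\le2b$.
Use the coordinates $(s,y)$ given by the map $F_1$ from the parent, and the coordinates $y'$ on the next factor $T$.
In the limit,
\[\lambda=\rho(s,y),\qquad\tilde\rho=\rho(\pm y_1,y'),\]
and $\pm y_1\ge0$ at our point.
The only variable shared by these two functions is $y_1$.
Since $\rho$ is convex and even in $y_1$, we have $\pm\partial\lambda/\partial y_1\ge0$.
Since $\rho$ is nonincreasing in its first argument, $\pm\partial\tilde\rho/\partial y_1\le0$.
Hence $\langle\nabla\lambda,\nabla\tilde\rho\rangle\le0$.

Further, $\phi=jL+\lambda+\theta\,(L-\tilde\rho-\lambda)$ and $0\le L-\tilde\rho-\lambda\le20b$.
Therefore
\[\nabla\phi=\beta\,\nabla\lambda-\theta\,\nabla\tilde\rho\qquad\text{for some}\quad\beta\ge1-\theta.\]
By \eqref{eq:rho}, $|\nabla\phi|^2\ge\frac14((1-\theta)^2+\theta^2)\ge\frac18$.
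Again by \eqref{eq:rho}, we have $|\nabla\theta|,|\Delta\theta|\le C/b$; so $|\Delta\phi|\le C$.

On a sheet of level $J$, we have $B=0$. Take $\phi=v_0$; the same calculation with $\tilde\rho=0$ bounds its Laplacian.
\end{proof}

\begin{proof}[Proof of \ref{prop:tree}]
Fix an absolute constant $C\ge1$ that works in \ref{clm:curvature} and \ref{clm:support}.
Choose the parameters in the following order.
Set $\Lambda=C^4/\eps^4$.
Take an integer $b\ge80\Lambda$; it defines $m=b^2$.
Take an admissible $\ell$ so small that the claims hold and $(m+1)\ell^2\le\Lambda$.
Finally, take $J\ge1$ such that $d=1+Jm$ satisfies
\[\Lambda\le d\,\ell^2\le2\Lambda.\]

Set $v=\eps\ell^2v_0/C$. Since $J+1\le2d/b^2$, we have
\[0\le v\le40\,\eps\, d\,\ell^2/b\le\eps.\]
Scale the immersion by $1/\sqrt d$, so that it lies in the unit sphere.
This multiplies $|B|^2$, $|\tr B|^2$, Laplacians, and squared norms of gradients by $d$.
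By \ref{clm:curvature},
\[2|B|^2+|\tr B|^2\le(2+C/\Lambda)d^2\le(2+\eps)d^2.\]
By \ref{clm:support}, at every point $v$ has a support function $\phi$ with $\Delta\phi\ge-\eps d$, and
\[|\nabla\phi|\ge\eps\ell\sqrt d/C^2\ge1/\eps\]
unless $B=0$.
\end{proof}

\end{document}
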